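\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, stmaryrd}

\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\sep{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Algebraic Continued Fractions and Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By Christol's theorem, finite automata generate the coefficients of algebraic
power series over a finite field. We prove a counterpart for continued
fractions. For every hyperquadratic series, and in particular for every cubic
series, a finite automaton generates all partial quotients and convergents,
once these are indexed by the degree of the denominator. For recurrent
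expansions, this property characterizes the hyperquadratic series. As a
consequence, the partial quotients of a hyperquadratic series, if bounded,
are generated by a substitution.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and put $K = \FF_q(t)$ and
$K_\infty = \FF_q((t^{-1}))$. Christol \cite{christol} showed that the
elements of $K_\infty$ algebraic over $K$ are those whose coefficients are
generated by a finite automaton, and Kedlaya \cite{kedlaya} extended this to
generalized power series. An irrational $\alpha \in K_\infty$ has a second
canonical expansion, its continued fraction $[a_0, a_1, a_2, \dots]$. Here
$a_n \in \FF_q[t]$, and $\deg a_n > 0$ for $n>0$. This expansion governs the
rational approximation of $\alpha$, and it is eventually periodic exactly when
$\alpha$ is quadratic. One would like a description by automata in higher
degree.

Baum and Sweet \cite{bs} found a cubic series over $\FF_2$ whose partial
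quotients are bounded, i.e., have bounded degree. Mills and Robbins \cite{mr}
went on to study the irrational solutions of equations
\begin{equation} \label{eq:hyper}
\alpha = \frac{A\alpha^r + B}{C\alpha^r + D}
\qquad (A,B,C,D \in \FF_q[t],\ AD-BC \neq 0),
\end{equation}
where $r>1$ is a power of $p$. These series are now called
\emph{hyperquadratic}. They include all series of degree 2 or 3, since
$1, \alpha, \alpha^p, \alpha^{p+1}$ are then linearly dependent over $K$.
They also account for most of the algebraic continued fractions that have
been determined explicitly.

Mend\`es France asked whether the partial quotients of an algebraic series,
when bounded, form an automatic sequence (see \cite{recent} for a recent
account). This was confirmed for examples of Mills and Robbins by Allouche
\cite{allouche} and by Allouche, B\'etr\'ema and Shallit \cite{abs}.
Lasjaunias and Yao \cite{ly1, ly2} obtained automaticity results for further
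hyperquadratic families. However, Mkaouar \cite{mkaouar} showed that the
expansion of the Baum--Sweet cubic is not automatic, although it is generated
by a substitution. These results proceed family by family, from explicit
formulas for the expansion.

Here we treat all hyperquadratic series at once, with bounded or unbounded
partial quotients. The point is to change the input of the automaton. Let
$P_n/Q_n$ be the $n$-th convergent of $\alpha$, and put $d_n = \deg Q_n$.
We say $\alpha$ has an \emph{automatic continued fraction} if there is a
finite automaton which reads a pair of nonnegative integers $(N,i)$ in base
$p$, and
\begin{enumerate}
\item[(a)] decides whether $N = d_n$ for some $n$;
\item[(b)] if so, returns the coefficients of $t^i$ in $P_n$, $Q_n$ and
$a_{n+1}$.
\end{enumerate}
Equivalently, the three series
\begin{equation} \label{eq:series}
\sum_{n \geq 0} P_n x^{d_n}, \qquad \sum_{n \geq 0} Q_n x^{d_n}, \qquad
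\sum_{n \geq 0} a_{n+1} x^{d_n}
\end{equation}
are algebraic over $\FF_q(t,x)$. We call the continued fraction
\emph{recurrent} if, for some $n_0$, every finite block of $(a_n)_{n>n_0}$
occurs infinitely often.

\begin{theorem} \label{thm:main}
Let $\alpha \in K_\infty$ be irrational. If $\alpha$ is hyperquadratic, then
it has an automatic continued fraction. Conversely, if the continued fraction
of $\alpha$ is automatic and recurrent, then $\alpha$ is hyperquadratic.
\end{theorem}

\begin{cor} \label{cor:main}
Let $\alpha = a_0 + \sum_{i \geq 1} c_i t^{-i}$ be hyperquadratic, for
instance cubic.
\begin{enumerate}
\item[(a)] If the partial quotients are bounded, then $(a_n)$ is morphic. If
their degrees are eventually periodic, then $(a_n)$ is automatic.
\item[(b)] The leading coefficients of $a_1, a_2, \dots$ form a morphic
sequence.
\item[(c)] The Hankel determinants $H_N = \det(c_{i+j+1})_{0 \leq i,j < N}$
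form an automatic sequence.
\item[(d)] Given (\ref{eq:hyper}) and enough terms of $\alpha$ to determine
it, one can decide whether the partial quotients are bounded.
\end{enumerate}
\end{cor}

For quadratic series, Han \cite{han} proved that the $H_N$ are eventually
periodic. The converse in Theorem~\ref{thm:main} shows that
``hyperquadratic'' cannot be replaced by ``algebraic''.

\begin{cor} \label{cor:sharp}
For every $q$, there is an algebraic irrational in $K_\infty$ whose continued
fraction is not automatic.
\end{cor}

Two questions are not settled here. We do not know whether the converse holds
without recurrence, nor whether bounded partial quotients are morphic for
algebraic series that are not hyperquadratic.

\section{Definitions}

Let $\NN = \{0,1,\dots\}$. A function on $\NN^k$ with finitely many values is
\emph{automatic} if a finite automaton computes it from the base $p$ digits of
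its arguments. One may read the digits from either end, and may replace $p$
by a power of $p$. A sequence is \emph{morphic} if it is the
letter-by-letter image of an infinite word obtained by iterating a
substitution on a finite alphabet. We use the following standard results; see
\cite{as}, and \cite{bhmv} for (A3).
\begin{enumerate}
\item[(A1)] A function $u$ on $\NN^k$ with finitely many values is automatic
if and only if there are only finitely many functions $n \mapsto u(p^e n+j)$,
for $e \geq 0$ and $j \in \{0,\dots,p^e-1\}^k$.
\item[(A2)] (Christol, Salon) A power series in finitely many variables over
$\FF_q$ is algebraic if and only if its coefficients are automatic.
\item[(A3)] (B\"uchi, Bruy\`ere) A function with finitely many values is
automatic if it is \emph{definable}, that is, given by first-order formulas
involving $+$, $<$ and automatic functions. The truth of a sentence of this
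kind can be decided from the automata involved.
\item[(A4)] (Cobham) The image of an automatic sequence under a
letter-to-letter transducer is automatic. In particular, the running products
of an automatic sequence in a finite group are automatic.
\item[(A5)] (Cobham) If all occurrences of one letter are deleted from an
automatic sequence, the result is finite or morphic.
\end{enumerate}

We write $\deg$ for the degree on $K_\infty$. The degree of a matrix or vector
is the largest degree of an entry, and $X \equiv Y \pmod{t^{-\ell}}$ means
$\deg(X-Y) \leq -\ell$. We write $X^{(r)}$ for the matrix obtained by raising
each entry of $X$ to the $r$-th power.

Let $v_n$ be the column vector $(P_n,Q_n)$, with the usual normalization
$v_{-1} = (1,0)$, $v_0 = (a_0,1)$, $v_{n+1} = a_{n+1}v_n + v_{n-1}$. Let
$\lambda_n$ be the leading coefficient of $Q_n$, and put
$S = \{d_n : n \geq 0\}$. Recall that $\det(v_n,v_{n-1}) = (-1)^{n-1}$, and
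that the leading term of $\alpha Q_n - P_n$ is
$(-1)^n \lambda_{n+1}^{-1} t^{-d_{n+1}}$. By Legendre's criterion, coprime
polynomials $P,Q$ with $Q \neq 0$ and $\deg(\alpha Q - P) < -\deg Q$ form a
constant multiple of some $v_n$.

\section{Proof of the Theorem}

We begin by describing the convergents in terms of lattices. Put
\[
\Lambda = \begin{pmatrix} 0 & 1 \\ -1 & \alpha \end{pmatrix}, \qquad
E_N = \begin{pmatrix} t^{-N} & 0 \\ 0 & t^N \end{pmatrix},
\]
so that $E_N \Lambda$ carries $(P,Q)$ to $(t^{-N}Q,\ t^N(\alpha Q - P))$.
Let $J$ be the group of matrices in $\SL_2(K_\infty)$ congruent to the
identity modulo $t^{-1}$.

\begin{lemma} \label{lem:frame}
Let $N \in \NN$. There exists $G \in \SL_2(\FF_q[t])$ with
$E_N \Lambda G \in J$ if and only if $N \in S$. For $N = d_n$ this matrix is
unique, and its columns are $\lambda_n^{-1} v_n$ and
$(-1)^{n-1}\lambda_n v_{n-1}$.
\end{lemma}
\begin{proof}
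Suppose $G$ exists. Its first column $(P,Q)$ has coprime entries, with
$\deg Q = N$ and $\deg(\alpha Q - P) < -N$. Hence $N \in S$. Uniqueness holds
because the identity is the only polynomial matrix in $J$.

For the matrix $G$ in the statement, $E_N \Lambda G$ has determinant 1. Its
upper left entry is $1$ modulo $t^{-1}$, and its off-diagonal entries have
negative degree. So it lies in $J$.
\end{proof}

For $N \in S$, call this matrix $G_N$, and put $F_N = E_N \Lambda G_N$.

Now assume that $\alpha$ satisfies (\ref{eq:hyper}). Put
\[
M = \begin{pmatrix} A & B \\ C & D \end{pmatrix}, \qquad \Delta = \det M,
\qquad
U = \begin{pmatrix} C\alpha^r + D & -C \\ 0 & A - \alpha C \end{pmatrix}.
\]
After multiplying $M$ by $t$ if necessary, we may assume $\deg \Delta > 0$.
Equation (\ref{eq:hyper}) says that $\alpha D - B = \alpha^r(A - \alpha C)$,
which gives
\begin{equation} \label{eq:frob}
\Lambda M = U \Lambda^{(r)}.
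\end{equation}
Fix the constants
\[
b_0 = \max(\deg U, \deg U^{-1}), \quad c = b_0 + \deg \Delta, \quad
b = b_0 + c, \quad \ell = 2b+1.
\]
Since $U$ is upper triangular, the matrix $E_N U E_{-N}$ and its inverse have
degree at most $b_0$ for all $N \geq 0$.

The next lemma expresses the fact that (\ref{eq:hyper}) transports good
approximations to good approximations. This principle is due to Voloch
\cite{voloch} and de Mathan \cite{demathan}; see also \cite{mr}.

\begin{lemma} \label{lem:near}
Every element of $S$ is within $c$ of an element of $rS$, and every element
of $rS$ is within $c$ of an element of $S$.
\end{lemma}
\begin{proof}
Let $\mu(N)$ be the least degree of $E_N \Lambda v$ for nonzero
$v \in \FF_q[t]^2$. We claim that $\mu(N) = -\dist(N,S)$. If
$d_n \leq N \leq d_{n+1}$, then $v_n$ attains this value. A vector $v$ giving
a smaller value would have $\deg \det(v,v_n) < 0$. It would then be a
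polynomial multiple of $v_n$, which is absurd.

Since $\alpha^r = [a_0^r, a_1^r, \dots]$, the corresponding function for
$\Lambda^{(r)}$ is $\mu'(N) = -\dist(N,rS)$. By (\ref{eq:frob}),
\begin{align*}
E_N \Lambda (Mv) &= (E_N U E_{-N})\, E_N \Lambda^{(r)} v, \\
E_N \Lambda^{(r)} (\Delta M^{-1} v) &= \Delta\, (E_N U E_{-N})^{-1} E_N
\Lambda v.
\end{align*}
The matrices $M$ and $\Delta M^{-1}$ have polynomial entries, so
$|\mu(N) - \mu'(N)| \leq c$. Now take $N$ in $S$ or in $rS$.
\end{proof}

To pass from this approximate statement to an exact one, we keep track of
$G_N$ to finite precision, both at infinity and at the primes dividing
$\Delta$. Define
\[
s(N) = \begin{cases}
(G_N \bmod \Delta,\ F_N \bmod t^{-\ell}) & N \in S, \\
* & N \notin S.
\end{cases}
\]
This function takes finitely many values. Passing from $N$ to about $rN$
costs a bounded amount of precision, while the Frobenius map multiplies the
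available precision by $r$. This leads to the central lemma.

\begin{lemma} \label{lem:key}
Let $N_1, N_2 \in S$ satisfy $N_1, N_2 \geq \ell$ and $s(N_1) = s(N_2)$, and
let $|j| \leq c$. Then $s(rN_1+j) = s(rN_2+j)$. If this value is not $*$, then
the matrices $X_1, X_2 \in \GL_2(K)$ defined by
\[
G_{rN_i+j} = M\, G_{N_i}^{(r)} X_i \qquad (i=1,2)
\]
are equal.
\end{lemma}
\begin{proof}
Put $N_i' = rN_i + j$. If neither $N_1'$ nor $N_2'$ lies in $S$, there is
nothing to prove. By symmetry, assume $N_1' \in S$, and put
$G = M G_{N_2}^{(r)} X_1$. Then $\det G = 1$. The matrix $\Delta X_1$ has
polynomial entries, and
\[
G - G_{N_1'} = M\, (G_{N_2} - G_{N_1})^{(r)} X_1.
\]
The right side is $\Delta^{r-1}$ times a polynomial matrix. Hence
$G \in \SL_2(\FF_q[t])$ and $G \equiv G_{N_1'} \pmod{\Delta}$.

Next put $U_i = E_{N_i'} U E_{-rN_i}$. These matrices and their inverses have
degree at most $b$. They differ only in their upper right entries, which are
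$-Ct^{-2rN_i-j}$, so $\deg(U_2 - U_1) \leq b - 2r\ell$. By (\ref{eq:frob}),
\[
F_{N_1'} = U_1 F_{N_1}^{(r)} X_1, \qquad
E_{N_2'} \Lambda G = U_2 F_{N_2}^{(r)} X_1.
\]
The first equality shows that $\deg X_1 \leq b$. Subtracting gives
\[
E_{N_2'} \Lambda G - F_{N_1'}
= U_2 (F_{N_2} - F_{N_1})^{(r)} X_1 + (U_2 - U_1) F_{N_1}^{(r)} X_1,
\]
which has degree at most $2b - r\ell \leq -\ell$. In particular
$E_{N_2'} \Lambda G \in J$. By Lemma~\ref{lem:frame}, $N_2' \in S$ and
$G_{N_2'} = G$. Thus $X_2 = X_1$, and the two congruences just proved give
$s(N_2') = s(N_1')$.
\end{proof}

We write $X(s(N_1), j)$ for the matrix $X_1$ of the lemma.

\begin{lemma} \label{lem:state}
The sequence $s$ is automatic.
\end{lemma}
\begin{proof}
Put $w = c+r$. For $N \geq \ell + w$, put $z(N) = (s(N+i))_{|i| \leq w}$. We
claim that for $0 \leq j < r$, the value $z(rN+j)$ depends only on $z(N)$ and
$j$.

Let $N' = rN+j+i$ with $|i| \leq w$. Any integer $N''$ with
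$|N' - rN''| \leq c$ satisfies $|N'' - N| \leq (c+r+w)/r \leq w$. Thus $z(N)$
records $s(N'')$ for all such $N''$. If none of them lies in $S$, then
$s(N') = *$ by Lemma~\ref{lem:near}. Otherwise $s(N')$ is determined by
Lemma~\ref{lem:key}. This proves the claim.

We obtain an automaton which reads base $r$ digits from the left. Its states
are the integers $0 \leq N < \ell+w$ and the values of $z$.
\end{proof}

We next show that recursions controlled by an automaton produce algebraic
series. The last step of the proof is a form of the lemma on semilinear
equations in \cite{kedlaya}.

\begin{lemma} \label{lem:alg}
Let $f : \NN \to K^k$. Let $u$ be an automatic sequence whose values are
triples $(j,L,h)$, with $j \in \ZZ$, $L \in M_k(K)$ and $h \in K^k$. Suppose
that for all large $N$, if $u(N) = (j,L,h)$, then $N \equiv j \pmod r$ and
\[
f(N) = L\, f\!\left(\frac{N-j}{r}\right)^{(r)} + h.
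\]
Then for every automatic sequence $y$ with values in $K$, the entries of
$\sum_N y(N) f(N) x^N$ are algebraic over $K(x)$.
\end{lemma}
\begin{proof}
Choose an automaton for $(u,y)$ which reads base $r$ digits from the left,
and let $\sigma(N)$ be its state after reading $N$. Let $j_0$ bound the
numbers $|j|$ occurring in $u$. Put $w = j_0 + r$ and
$z(N) = (\sigma(N+i))_{|i| \leq w}$ for $N \geq w$. This is an automatic
sequence.

If $|j| \leq j_0$ and $|i| \leq w$, then $rN+j+i = r(N+i')+e$ with
$|i'| \leq w$ and $0 \leq e < r$. Hence there is a function $\psi$ such that
$z(rN+j) = \psi(z(N),j)$ for $|j| \leq j_0$ and large $N$.

For each value $\tau$ of $z$, put $\Phi_\tau = \sum_{z(N) = \tau} f(N) x^N$.
The value $\tau$ determines a triple $(j,L,h)$. Up to Laurent polynomials in
$x$, we have
\[
\Phi_\tau = x^j L \sum_{\psi(\tau',j) = \tau} \Phi_{\tau'}^{(r)}
+ h \sum_{z(N) = \tau} x^N.
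\]
Let $\Omega$ be the algebraic closure of $K(x)$ in $K((x))$. The last sum lies
in $\Omega$ by Christol's theorem. Let $\Omega'$ be the field generated over
$\Omega$ by the finitely many entries of the $\Phi_\tau$. The equations show
that every $\Omega$-derivation of $\Omega'$ kills these entries. A finitely
generated field extension without nonzero derivations is algebraic, so
$\Omega' = \Omega$.

Up to a polynomial, the series in the statement is a $K$-linear combination
of the $\Phi_\tau$.
\end{proof}

We can now prove the first assertion of Theorem~\ref{thm:main}. For
$N \in S$, let $N^+$ denote the next element of $S$. This successor relation
is definable from $s$.

We first recover the leading coefficients. By Lemma~\ref{lem:frame}, the
second column of $G_{d_{n+1}}$ is the first column of $G_{d_n}$ multiplied by
\begin{equation} \label{eq:kappa}
\kappa_n = (-1)^n \lambda_n \lambda_{n+1} \in \FF_q^\times.
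\end{equation}
These columns are nonzero modulo $\Delta$, so $\kappa_n$ is determined by
$s(d_n)$ and $s(d_n^+)$. By (A3), it is an automatic function of $d_n$.
(Functions on $S$ are extended to $\NN$ by a constant.) Attach to $N = d_n$
the permutation $(\lambda, \epsilon) \mapsto (\epsilon\kappa_n/\lambda,
-\epsilon)$ of $\FF_q^\times \times \{\pm 1\}$, and attach the identity to
$N \notin S$. By (A4), $\lambda_n$ and $\lambda_{n+1}$ are automatic functions
of $d_n$.

We next treat the convergents. For $N' \in S$, let $N$ be the largest element
of $S$ with $rN \leq N'+c$. By Lemma~\ref{lem:near}, $j = N'-rN$ satisfies
$|j| \leq c$. For large $N'$, Lemma~\ref{lem:key} gives
\begin{equation} \label{eq:recG}
G_{N'} = M\, G_N^{(r)} X(s(N), j).
\end{equation}
The pair $(s(N),j)$ is a definable function of $N'$. Thus
Lemma~\ref{lem:alg} applies to the function $N \mapsto G_N$, extended by zero
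outside $S$. Taking $y(d_n) = \lambda_n$ and looking at the first column, we
find that the first two series in (\ref{eq:series}) are algebraic.

Finally we treat the partial quotients. For $N \in S$ put
$T_N = G_N^{-1} G_{N^+}$. The upper left entry of $T_{d_n}$ is
$\lambda_n \lambda_{n+1}^{-1} a_{n+1}$. Let $N' \in S$ be large, put
$e = N'^{+} - N'$, and keep $N$ and $j$ as above. There are two cases.

Suppose $e \leq 2c$. We have $T_{N'} = F_{N'}^{-1} E_{-e} F_{N'^+}$. Two such
matrices with the same values of $e$, $s(N')$ and $s(N'^+)$ differ by a
polynomial matrix of degree at most $e - \ell < 0$, so they are equal. Thus in
this case $T_{N'}$ takes finitely many values and is definable.

Suppose $e > 2c$. We claim that $j^+ = N'^+ - rN^+$ satisfies $|j^+| \leq c$.
Indeed, $rN^+$ exceeds $N'+c$ and is within $c$ of an element of $S$, so
$rN^+ \geq N'^+ - c$. On the other hand, some $N'' \in S$ has
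$|rN'' - N'^+| \leq c$. Then $rN'' > N'+c$, so $N^+ \leq N''$ and
$rN^+ \leq N'^+ + c$. This proves the claim. Lemma~\ref{lem:key} and
(\ref{eq:recG}) now give
\[
T_{N'} = X(s(N),j)^{-1}\; T_N^{(r)}\; X(s(N^+), j^+).
\]

The distinction between the two cases is definable, and so are the finitely
many matrices $X$ that appear. Hence Lemma~\ref{lem:alg} applies to
$N \mapsto T_N$, extended by zero. Taking
$y(d_n) = \lambda_{n+1}/\lambda_n$ shows that the third series in
(\ref{eq:series}) is algebraic. By (A2), $\alpha$ has an automatic continued
fraction.

We turn to the converse. We no longer assume (\ref{eq:hyper}), and we first
record two consequences of automaticity.

\begin{lemma} \label{lem:span}
Suppose $\alpha$ has an automatic continued fraction.
\begin{enumerate}
\item[(a)] The series $\alpha$ is algebraic over $K$.
\item[(b)] There is an integer $m$ with the following property. For every
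power $R$ of $q$ and every $j$, the vectors $v_n$ with
$d_n \equiv j \pmod R$ span a space of dimension at most $m$ over
$K^R = \FF_q(t^R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $h = \max(\deg a_0, 0)$. For $N = d_n$, let $w_N(i)$ be the pair of
coefficients of $t^{-i}$ in $t^{-N-h}P_n$ and $t^{-N}Q_n$. Order $\FF_q^2$
arbitrarily, and let $w$ be the lexicographically least cluster point of the
sequences $w_N$ as $N \to \infty$ in $S$. Each prefix of $w$ is the least word
of its length that is a prefix of infinitely many $w_N$. So $w$ is definable,
hence automatic. Its two components are the coefficient sequences of algebraic
series $P_\infty$ and $Q_\infty$, and $Q_\infty$ has nonzero constant term.
Passing to the limit gives $\alpha = t^h P_\infty / Q_\infty$.

(b) We may take $0 \leq j < R$. For $0 \leq i < R$, consider the array whose
$(N,k)$ entry is the coefficient of $x^{RN+j} t^{Rk+i}$ in
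$\sum Q_n x^{d_n}$. By (A1), these arrays belong to a finite set whose size
$m_0$ is independent of $R$ and $j$. Partition $\{0,\dots,R-1\}$ into classes
$I$ according to the array obtained. Every $Q_n$ with $d_n \equiv j \pmod R$
is then an $\FF_q[t^R]$-linear combination of the at most $m_0$ polynomials
$\sum_{i \in I} t^i$. The same argument applies to the $P_n$.
\end{proof}

Suppose now that the continued fraction of $\alpha$ is automatic and
recurrent, with $n_0$ as in the definition. Then $\alpha$ is algebraic, and it
is separable because $K_\infty/K$ is separable. We may assume that its degree
is at least 4. We will show that the cross-ratios of its conjugates are
constant; this way of recognizing equation (\ref{eq:hyper}) goes back to
Voloch. All separable closures are taken inside one separable closure of
$K_\infty$.

Fix a power $R$ of $q$. Let $W$ be the $K^R$-span of the $v_n$ with
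$n \geq n_0$ and $d_n \equiv d_{n_0} \pmod R$. By Lemma~\ref{lem:span},
$\dim W \leq m$. Choose $k \geq 1$ such that those $v_n$ with
$n \leq n_0+k$ already span $W$. Call $\nu > n_0$ a \emph{return} if
\[
a_{\nu+i} = a_{n_0+i} \quad (1 \leq i \leq k), \qquad
d_\nu \equiv d_{n_0} \pmod R.
\]

There are arbitrarily large returns. To see this, let $u_0$ be the prefix of
length $k$ of $(a_n)_{n > n_0}$. By recurrence we can choose further prefixes
$u_{i+1} = x_i u_i$, with the words $x_i$ as long as we like. Each word
$x_j x_{j-1} \cdots x_i u_0$ is then a prefix. By the pigeonhole principle,
there are $i \leq j$ for which the degrees of the letters of $x_j \cdots x_i$
add up to a multiple of $R$. This gives a return.

Let $V_n$ be the matrix with columns $v_n$ and $v_{n-1}$. For a return $\nu$,
put $\gamma_\nu = V_\nu V_{n_0}^{-1}$. For $0 \leq i \leq k$, this matrix
carries $v_{n_0+i}$ to $v_{\nu+i}$, and $d_{\nu+i} \equiv d_{n_0+i} \pmod R$.
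Hence $\gamma_\nu W \subseteq W$. Let $\cA \subseteq M_2(K)$ be the
$K^R$-algebra generated by the $\gamma_\nu$. It acts faithfully on $W$,
because $W$ contains two vectors that are independent over $K$. Therefore
\begin{equation} \label{eq:dim}
\dim_{K^R} \cA \leq m^2.
\end{equation}

The matrix $\gamma_\nu$ is conjugate by $V_{n_0}$ to the product of the
matrices $\bigl(\begin{smallmatrix} a_i & 1 \\ 1 & 0 \end{smallmatrix}\bigr)$
for $n_0 < i \leq \nu$. Its trace has positive degree and its determinant is
$\pm 1$, so its eigenvalues are distinct. As a M\"obius transformation, it
fixes the quadratic irrational
\[
\alpha_\nu = [a_0, \dots, a_{n_0}, \overline{a_{n_0+1}, \dots, a_\nu}\,].
\]
Thus $K[\gamma_\nu]$ is a quadratic field. The $\alpha_\nu$ tend to $\alpha$
and differ from it, so they take infinitely many values. Consequently the
$\gamma_\nu$ do not all lie in one such field, and $K\cA = M_2(K)$.

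The radical of $\cA$ generates a nilpotent ideal of $M_2(K)$, so it is zero.
The center $Z$ of $\cA$ consists of scalars, so it is a field between $K^R$
and $K$. Hence $\cA$ is central simple over $Z$, and the surjection
$\cA \otimes_Z K \to M_2(K)$ is an isomorphism. Every field between $K^R$ and
$K$ has the form $K^{R'}$ with $R'$ a power of $p$. Writing $Z = K^{R'}$, we
get $R' \geq R/m^2$ from (\ref{eq:dim}).

Choose a finite separable extension $Z'/Z$ which splits $\cA$, and put
$L = KZ'$, so that $Z' = L^{R'}$. By the Skolem--Noether theorem, there is
$g \in \GL_2(L)$ with $g (Z'\cA) g^{-1} = M_2(Z')$. The set
\[
\mathcal{C} = g^{-1} \PP^1(Z^{\sep}) \subseteq \PP^1(K^{\sep})
\]
consists of the images of the rank one elements of $Z^{\sep}\cA$. It is
therefore stable under $\Gal(K^{\sep}/K)$.

We claim that $\alpha \in \mathcal{C}$. Put $L_\infty = LK_\infty$. The point
$g\alpha_\nu \in \PP^1(L_\infty)$ is an eigenline of a matrix over $Z'$ with
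distinct eigenvalues. It is thus both separable and purely inseparable over
$L_\infty^{R'}$, so it lies in $\PP^1(L_\infty^{R'})$. This set is closed, so
it also contains $g\alpha$. The elements of $L_\infty$ algebraic over $K$ are
separable over $K$. Hence $g\alpha$ is defined over
$(K^{\sep})^{R'} = Z^{\sep}$, as claimed.

All conjugates of $\alpha$ now lie in $\mathcal{C}$. So the cross-ratio of any
four of them is an $R'$-th power in $K^{\sep}$, and hence in the splitting
field of $\alpha$. Since $R'$ tends to infinity with $R$, these cross-ratios
are constants. Choose a finite field $\FF_r$ containing all of them. The map
$\beta^r \mapsto \beta$, where $\beta$ runs over the conjugates of $\alpha$,
preserves cross-ratios. It is therefore induced by a unique M\"obius
transformation over $K^{\sep}$. By uniqueness, this transformation is Galois
invariant, so it is defined over $K$. This gives an equation of the form
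(\ref{eq:hyper}), and Theorem~\ref{thm:main} is proved.

\section{Proof of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Consider the sequence equal to $a_{n+1}$ at $N = d_n$, and to a blank
outside $S$. If the partial quotients are bounded, it is automatic by
Theorem~\ref{thm:main}. Delete the blanks and apply (A5). If the degrees are
eventually periodic, then the graph of $n \mapsto d_n$ is definable from $+$
and $<$, and (A3) applies.

(b) The leading coefficient of $a_{n+1}$ is $\lambda_{n+1}/\lambda_n$. We
showed that this is an automatic function of $d_n$, so (A5) applies again.

(c) For polynomials $f$ and $g$, let $\langle f,g \rangle$ be the coefficient
of $t^{-1}$ in $fg\alpha$. Then $H_N$ is the determinant of this form in any
basis of monic polynomials of degrees $0, \dots, N-1$. Since $Q_n$ is
orthogonal to all polynomials of degree less than $d_{n+1}-1$, we have
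$H_N = 0$ for $d_n < N < d_{n+1}$.

Put $e = d_{n+1}-d_n$ and $f_i = t^i Q_n/\lambda_n$ for $0 \leq i < e$. The
$f_i$ are orthogonal to the polynomials of degree less than $d_n$. Moreover
$\langle f_i,f_j \rangle$ is zero for $i+j < e-1$, and equals $\kappa_n^{-1}$
for $i+j = e-1$, with $\kappa_n$ as in (\ref{eq:kappa}). Hence
\[
H_{d_{n+1}} = (-1)^{e(e-1)/2} \kappa_n^{-e} H_{d_n}.
\]
The multiplier depends only on $\kappa_n$ and on $e$ modulo $4(q-1)$, so it is
an automatic function of $d_n$. Now apply (A4).

(d) The constants $c$ and $\ell$ can be computed from the data, and so can any
single value $s(N)$. We build the automaton of Lemma~\ref{lem:state} as
follows, starting from $N=0$. For each state found, keep one integer $N$
leading to it, and compute the states reached by $rN, \dots, rN+r-1$. This
process stops because there are finitely many states. The partial quotients
are bounded if and only if $S$ has bounded gaps, and this can be decided by
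(A3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Choose an integer $e \geq 4$ prime to $p$, and a power $r > 2e$ of $p$. Put
\[
\beta_1 = \sum_{k \geq 0} t^{-r^k}, \qquad
\beta_2 = \sum_{k \geq 0} t^{-er^k}, \qquad \alpha = \beta_1 + t\beta_2.
\]
Then $\beta_1 - \beta_1^r = t^{-1}$ and $\beta_2 - \beta_2^r = t^{-e}$. Every
nonzero linear combination of $t^{-1}$ and $t^{-e}$ has a pole of order prime
to $p$. By Artin--Schreier theory, $\beta_1$ and $\beta_2$ generate an
extension of $\overline{\FF}_p(t)$ with group $\FF_r \times \FF_r$. Thus
$\alpha$, $\alpha+1$, $\alpha+t$ and $\alpha+t+1$ are conjugate. Their
cross-ratio is $t^2/(t^2-1)$. An equation of the form (\ref{eq:hyper}) would
hold for all four, and would force their cross-ratio to be fixed by a power of
Frobenius. So $\alpha$ is algebraic but not hyperquadratic.

Each of the exponents $1, e-1, r, er-1, r^2, \dots$ is more than twice the
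preceding one, so the folding lemma \cite{vdps} applies. It says that if one
partial sum of $\alpha$ has expansion $[0,w]$, then the next has expansion
$[0,w,y,w^*]$. Here $y$ is a monomial of positive degree, and $w^*$ is the
word $w$ reversed and negated. The partial sum after that has expansion
$[0,w,y,w^*,y',w,-y,w^*]$. Hence every prefix of $(a_n)_{n>0}$ occurs again,
and the continued fraction is recurrent. By Theorem~\ref{thm:main}, it is not
automatic.
\end{proof}

\end{document}
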